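\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pcr}{\operatorname{cr}_P}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[Complete graphs in the projective plane]{New bounds on the crossing number of complete graphs in the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_P$ be the limit of $\pcr(K_n)/n^4$, where $\pcr$ is the crossing number in the projective plane. Elkies showed that $c_P\le 1/8\pi^2\approx 0.012665$. Arroyo, McQuillan, Richter, Salazar, and Sullivan proved that this inequality is strict, and reported the bound $c_P<0.012547$. We give a new construction, in which the edges inside a M\"obius band follow a wave of five half-periods, and obtain $c_P<0.012517$. Adapting the polynomial method from the recent proof of Hill's conjecture, we also prove that $c_P\ge(5\sqrt5-11)/16>0.011271$. Thus Elkies's random drawings can be improved by more than $1\%$, but not by much more than $11\%$.
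\end{abstract}

\maketitle

\section{Introduction}

The crossing number of the complete graph $K_n$ in the plane is $n^4/64+O(n^3)$. The exact formula conjectured by Hill was proved in 2026 by OpenAI~\cite{openai}, together with Zarankiewicz's formula for complete bipartite graphs~\cite{openaibip}; see~\cite{balko,salazar,ss} for expositions and extensions. Moon~\cite{moon} had shown long before that random points on the sphere, joined by shortest arcs, give the same leading term.

For the projective plane $P$, not even the leading term is known. Write $\pcr(G)$ for the crossing number of a graph $G$ in $P$. By the usual counting argument the \emph{projective plane constant}
\[
c_P:=\lim_{n\to\infty}\pcr(K_n)/n^4
\]
exists.

\subsection{Earlier bounds on $c_P$}

Koman~\cite{koman} constructed drawings that give $c_P\le 13/1024\approx0.012695$. Elkies~\cite{elkies} analysed the projective version of Moon's model, obtained $c_P\le 1/8\pi^2\approx 0.012665$, and asked whether equality holds. Arroyo, McQuillan, Richter, Salazar, and Sullivan~\cite{amrss} answered in the negative. They introduced two parameters into Koman's construction and proved that $c_P<0.0126$. They also reported that a third parameter yields
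\[
c_P<0.012547,
\]
which is the best upper bound we are aware of. Noting that this is within $1\%$ of $1/8\pi^2$, they asked whether $c_P$ could be substantially smaller.

Lower bounds can be imported from the plane. A drawing of $K_n$ in $P$ lifts to a spherical drawing, with twice as many crossings, of a simple graph with $2n$ vertices and $n(n-1)$ edges. The Crossing Lemma with constant $2/27$, from the very recent preprint~\cite{lemma}, therefore gives $c_P\ge 1/108\approx 0.00926$.

\subsection{Our main results}

Our main result is a new upper bound.

\begin{theorem}\label{thm:upper}
$c_P<0.012517$.
\end{theorem}

We keep Koman's layout. About half of the vertices lie on the boundary of a disk, the others lie in a M\"obius band, and the edges between the two groups cross an annulus. We also keep an idea from~\cite{amrss}: a vertex in the band should send more of these edges towards the side on which it has fewer edges to cross. What is new is the drawing inside the band. In~\cite{amrss,koman} the vertices there form two parallel layers. Here they form a single row, and the edges pass above or below them according to a wave. This lowers the number of crossings among these edges, and it also makes the uneven splitting more profitable.

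We complement this with a lower bound, which limits how far any construction can go.

\begin{theorem}\label{thm:lower}
$\displaystyle c_P\ge\frac{5\sqrt5-11}{16}>0.011271$.
\end{theorem}

Together the two theorems give
\[
0.889\cdot\frac1{8\pi^2}<c_P<0.989\cdot\frac1{8\pi^2}.
\]
They do not determine $c_P$, and that problem remains open.

The method behind Theorem~\ref{thm:lower} comes from~\cite{openai,openaibip}. Signed intersection numbers, as in Tutte~\cite{tutte}, make two spaces of functions on the crossings orthogonal. A local lemma at each vertex and polynomial division then show that these spaces are large. The closest work is~\cite{lemma}, where the method is extended to arbitrary graphs in the plane. It is possible that the general inequality of that paper, applied to the lifted drawing, also gives the constant in Theorem~\ref{thm:lower}. Our proof works directly with $P$ and is self-contained.

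\subsection{Structure of the rest of this paper}

Section~\ref{sec:drawings} describes the drawings. Section~\ref{sec:upper} states an estimate for their number of crossings and deduces Theorem~\ref{thm:upper}, and the estimate is proved in Section~\ref{sec:count}. Section~\ref{sec:lower}, which is independent of these, contains the proof of Theorem~\ref{thm:lower}. We close with some remarks in Section~\ref{sec:remarks}.

\section{The drawings $D(\rho,\delta,N)$}\label{sec:drawings}

Fix real numbers $\rho>0$ and $0\le\delta\le1$, and let $N$ be a positive integer such that $10\rho N$ is an integer. We describe a random drawing $D(\rho,\delta,N)$ of $K_n$ in $P$, where $n=(5+10\rho)N$. The randomness serves only to turn sums into integrals and to avoid ties. We ignore events of probability zero.

\subsection{The surface and the vertices}

Let $M$ be the M\"obius band obtained as the quotient of the strip $\R\times[-2,2]$ by the glide reflection $(x,h)\mapsto(x+5,-h)$. The boundary of $M$ consists of the points $(x,2)$ with $x\in\R/10\Z$. Attach to it the annulus $A=(\R/10\Z)\times[2,3]$, and attach a disk to the other boundary circle of $A$. The result is $P$.

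Choose $5N$ independent uniform points on the central circle $(\R/5\Z)\times\{0\}$ of $M$. These are the \emph{$v$-vertices}. Their lifts form a $5$-periodic set $V\subset\R$. Choose also $10\rho N$ independent uniform points on the circle $(\R/10\Z)\times\{3\}$. These are the \emph{$u$-vertices}, and their lifts form a $10$-periodic set $U\subset\R$. Thus $V$ has $N$ points per unit length, and $U$ has $\rho N$.

\subsection{The edges}

There are three kinds of edges.

\medskip\noindent\textbf{The black edges.} Any two $u$-vertices are joined by a chord of the disk.

\medskip\noindent\textbf{The red edges.} Put $s(t):=\sgn\cos\pi t$, so that $s(t+1)=-s(t)$. For $x,y\in V$ with $x<y<x+5/2$, and for $t\in[x,y]$, define
\[
\phi_{xy}(t):=\frac{5x+6t+5y}{16}.
\]
We join $(x,0)$ to $(y,0)$ by a curve that passes
\begin{center}
\emph{below} $(t,0)$ when $s(\phi_{xy}(t))=1$, and \emph{above} $(t,0)$ when $s(\phi_{xy}(t))=-1$.
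\end{center}
On $[x,y]$ the function $\phi_{xy}$ increases by less than $15/16$, so the side changes at most once. If it does not change, the curve is a semicircle with diameter $[x,y]$. If it changes at $z$, the curve consists of two semicircles, on opposite sides of the axis, with diameters $[x,z]$ and $[z,y]$.

Adding $5$ to each of $x,t,y$ adds $5$ to $\phi_{xy}(t)$, and so reverses the side. Hence this family of curves is invariant under the glide reflection. It projects to $M$, where it gives exactly one edge between any two $v$-vertices.

\medskip\noindent\textbf{The green edges.} Put
\[
\lambda(w):=w-\tfrac52-\delta\cos\pi w .
\]
Then $\lambda(w+10)=\lambda(w)+10$, and
\begin{equation}\label{eq:length}
\lambda(w+5)-\lambda(w)=5+2\delta\cos\pi w>0 .
\end{equation}
For $w\in V$ and $y\in U$ with $\lambda(w)\le y<\lambda(w+5)$, take the vertical segment from $(w,0)$ to $(w,2)$, followed by the straight segment from $(w,2)$ to $(y,3)$. The green edges are the images of these paths in $P$. As $w$ runs over the lifts of one $v$-vertex, the intervals $[\lambda(w),\lambda(w+5))$ partition $\R$. So each $v$-vertex is joined exactly once to each $u$-vertex.

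\medskip
Finally, we separate the green edges that share a vertical segment into a thin bundle, and perturb the edges so that no three cross at one point. This completes the description of $D(\rho,\delta,N)$.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The following estimate is proved in the next section. Let
\[
\kappa:=\frac{256}{25\pi^2}\Bigl(1+\cos\frac{7\pi}{32}\Bigr)=1.8395\ldots
\]

\begin{claim}\label{cla:count}
The expected number of crossings in $D(\rho,\delta,N)$ is at most $f(\rho,\delta)N^4+O(N^3)$, where
\[
f(\rho,\delta):=\frac{1250}{3}\rho^4+\frac{72497}{7680}
+\rho\Bigl(\frac{625}{8}-\frac{20\kappa\delta}{\pi}\Bigr)
+\rho^2\Bigl(\frac{625}{3}+25\delta^2\Bigr).
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\rho=0.53$ and $\delta=0.44$, and let $N$ be a multiple of $10$, so that $n=10.3N$. Since $20\kappa/\pi>11.71$, bounding the four terms of $f$ in order gives
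\[
f(0.53,0.44)<32.878+9.440+38.676+59.881=140.875 .
\]
Some drawing has at most the expected number of crossings. Letting $N\to\infty$, we obtain
\[
c_P\le\frac{140.875}{10.3^4}=\frac{140.875}{11255.0881}<0.012517. \qedhere
\]
\end{proof}

\section{Proof of Claim~\ref{cla:count}: counting the crossings}\label{sec:count}

Any two edges cross a bounded number of times, so pairs of edges with a common endpoint account for $O(N^3)$ crossings. From now on we consider only pairs with four distinct endpoints. Their crossings are black-black, red-red, red-green, or green-green.

We count crossings in $M$ and in $A$ through their lifts. Up to an error $O(N^3)$, the expected number of crossings of a given type is $N^4$ times the volume of the set of lifted endpoint positions that produce such a crossing, taken modulo the covering group, with a factor $\rho$ for each $u$-vertex.

We first determine when two red edges cross. Let $x_1<x_2<x_3<x_4$ be points of $V$. Lifted red edges $x_1x_4$ and $x_2x_3$ are \emph{nested}, and lifted red edges $x_1x_3$ and $x_2x_4$ are \emph{interleaved}. Two lifted red edges that are neither nested nor interleaved do not meet. Write $g_i:=x_{i+1}-x_i$. For an interleaved pair we have $g_1+g_2<5/2$ and $g_2+g_3<5/2$, and so
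\begin{equation}\label{eq:delta}
\Delta:=\phi_{x_2x_4}(x_3)-\phi_{x_1x_3}(x_2)=\frac{5g_1+6g_2+5g_3}{16}
\quad\text{satisfies}\quad 0<\Delta<2 .
\end{equation}

\begin{observation}\label{obs:red}
Two lifted red edges with four distinct endpoints cross at most once. A nested pair crosses if and only if $s(\phi_{x_1x_4}(x_2))\ne s(\phi_{x_1x_4}(x_3))$. An interleaved pair crosses if and only if $s(\phi_{x_1x_3}(x_2))=s(\phi_{x_2x_4}(x_3))$.
\end{observation}

\begin{proof}
Two semicircles on the same side of the axis cross once if their endpoints alternate, and do not meet otherwise. So if two edges cross more than once, then they cross on both sides of the axis, and each of them changes side. Say that the edge starting at $x_1$ changes at $z$, and that the edge starting at $x_2$ changes at $z'$.

If the edges start on opposite sides, then one of the crossings requires $z'<z$ and the other requires $z<z'$, which is impossible. If they start on the same side, then the two crossings force $x_1<x_2<z<z'<x_3<x_4$, with the edges interleaved. As both edges change side in the same direction, $\phi_{x_2x_4}(z')-\phi_{x_1x_3}(z)$ is an even integer. But this number equals $(5g_1+6(z'-z)+5g_3)/16$, which lies strictly between $0$ and $\Delta<2$. This proves the first assertion.

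Over $[x_2,x_3]$ both edges are graphs of continuous functions. They cross exactly when their vertical order at $x_2$ differs from their vertical order at $x_3$, which gives the two criteria.
\end{proof}

We will use the following property of $s$. For real $\theta$ and $0\le t\le 2$,
\begin{equation}\label{eq:shift}
\bigl|\{x\in[0,5): s(x+\theta)=s(x+\theta+t)\}\bigr|=5\,|1-t| .
\end{equation}

Each of the next statements gives the coefficient of $N^4$ in an expected number of crossings.

\medskip\noindent(A) \textsl{The black-black crossings contribute $\frac{1250}{3}\rho^4$.}

\medskip\noindent(B) \textsl{The nested red-red crossings contribute $\frac{3125}{1024}$.}

\medskip\noindent(C) \textsl{The interleaved red-red crossings contribute $\frac{98119}{15360}$.}

\medskip\noindent(D) \textsl{The red-green crossings contribute $\rho\bigl(\frac{625}{8}-\frac{20\kappa\delta}{\pi}\bigr)$.}

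\medskip\noindent(E) \textsl{The green-green crossings contribute at most $\rho^2\bigl(\frac{625}{3}+25\delta^2\bigr)$.}

\begin{proof}[Proof of Claim~\ref{cla:count}]
Add up (A)--(E), noting that $\frac{3125}{1024}+\frac{98119}{15360}=\frac{72497}{7680}$.
\end{proof}

\begin{proof}[Proof of (A)]
There are $\binom{10\rho N}{4}$ black-black crossings, and $10^4/24=1250/3$.
\end{proof}

\begin{proof}[Proof of (B)]
Modulo the glide reflection we may take $x_1\in[0,5)$. For fixed $g_1,g_2,g_3$, the numbers $\phi_{x_1x_4}(x_2)$ and $\phi_{x_1x_4}(x_3)$ both have the form $x_1+\text{constant}$, and they differ by $3g_2/8<1$. By Observation~\ref{obs:red} and~\eqref{eq:shift}, the contribution is
\[
5\int_{g_1+g_2+g_3<5/2}\frac{3g_2}{8}\,dg=5\cdot\frac38\cdot\frac{(5/2)^4}{24}=\frac{3125}{1024}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of (C)]
In the same way, now using~\eqref{eq:delta}, the contribution is $5\int|1-\Delta|\,dg$. Put $r:=5/2-g_2$. The domain of integration is $0<r<5/2$, $0<g_1,g_3<r$. We use $|1-\Delta|=(1-\Delta)+2(\Delta-1)_+$, where $t_+:=\max(t,0)$.

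For fixed $r$, the mean of $1-\Delta$ over the square $0<g_1,g_3<r$ is $(1+r)/16$. Hence
\[
\int(1-\Delta)\,dg=\int_0^{5/2}\frac{r^2(1+r)}{16}\,dr=\frac{2875}{3072}.
\]
With $p:=r-g_1$ and $q:=r-g_3$ we have $\Delta-1=(4r-1-5p-5q)/16$. For $r>1/4$ this is positive on the triangle $p+q<(4r-1)/5$, which lies inside the square. For $r\le 1/4$ it is nowhere positive. Hence
\[
\int(\Delta-1)_+\,dg=\int_{1/4}^{5/2}\frac{(4r-1)^3}{16\cdot6\cdot25}\,dr=\frac{2187}{12800}.
\]
The contribution is therefore $5\bigl(\frac{2875}{3072}+\frac{2187}{6400}\bigr)=\frac{98119}{15360}$.
\end{proof}

\begin{proof}[Proof of (D)]
Every red-green crossing has exactly one lift on the vertical segment from $(w,0)$ to $(w,2)$ with $w\in[0,10)$. The red edge joins some $w-g_1$ to some $w+g_2$, where $g_1,g_2>0$ and $g_1+g_2<5/2$. It passes above $(w,0)$ precisely when $s(w+\theta)=-1$, where $\theta:=5(g_2-g_1)/16$. By~\eqref{eq:length}, the contribution is
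\[
\rho\int_{g_1+g_2<5/2}\int_0^{10}(5+2\delta\cos\pi w)\,\frac{1-s(w+\theta)}{2}\,dw\,dg .
\]
Since $\int_0^{10}s(w+\theta)\cos\pi w\,dw=\frac{20}{\pi}\cos\pi\theta$, the inner integral equals $25-\frac{20\delta}{\pi}\cos\pi\theta$. The triangle $g_1+g_2<5/2$ has area $25/8$. Finally, substituting $t=g_2-g_1$,
\[
\int_{g_1+g_2<5/2}\cos\pi\theta\,dg=\int_0^{5/2}\Bigl(\frac52-t\Bigr)\cos\frac{5\pi t}{16}\,dt
=\frac{1-\cos(25\pi/32)}{(5\pi/16)^2}=\kappa . \qedhere
\]
\end{proof}

\begin{proof}[Proof of (E)]
These crossings lie in $A$. If $w<w'$, then the segments from $(w,2)$ to $(y,3)$ and from $(w',2)$ to $(y',3)$ cross exactly when $y>y'$. For any two intervals $[a,b)$ and $[a',b')$, the set of $(y,y')\in[a,b)\times[a',b')$ with $y>y'$ has area
\[
\tfrac12\bigl[(b-a')_+^2-(a-a')_+^2-(b-b')_+^2+(a-b')_+^2\bigr].
\]
We apply this to $[\lambda(w),\lambda(w+5))$ and $[\lambda(w+t),\lambda(w+t+5))$, and integrate over $w\in[0,10)$ and $t>0$. Let
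\[
J(t):=\frac12\int_0^{10}\bigl(\lambda(w)-\lambda(w+t)\bigr)_+^2\,dw .
\]
The integrand has period $10$ in $w$, and $J(t)=0$ for $t\ge2\delta$. So the contribution is $\rho^2$ times
\[
\int_0^\infty\bigl(J(t-5)-2J(t)+J(t+5)\bigr)\,dt=\int_0^5J(-t)\,dt-\int_0^5J(t)\,dt .
\]
Now $J(t)\ge0$, and
\[
J(-t)\le\frac12\int_0^{10}\bigl(\lambda(w+t)-\lambda(w)\bigr)^2dw=5t^2+5\delta^2(1-\cos\pi t).
\]
The integral of the last expression over $[0,5]$ is $625/3+25\delta^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We deduce the lower bound from the following statement on complete bipartite graphs.

\begin{claim}\label{cla:bip}
If $a$ and $m$ are positive integers with $2a\le m$, then
\[
2\pcr(K_{m,m})\ge a^2(2m^2-4am+a^2)-4m^3 .
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
As usual, we may take crossing-minimal drawings to be \emph{good}: no edge crosses itself, adjacent edges do not cross, and no two edges cross twice. In such a drawing of $K_{2m}$, split the vertices at random into two classes of size $m$, and keep only the edges between the classes. Each crossing survives with probability $\frac{m(m-1)}{(2m-1)(2m-3)}$, which tends to $1/4$. Hence $\pcr(K_{m,m})\le(4c_P+o(1))m^4$.

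Apply Claim~\ref{cla:bip} with $a=\lfloor\alpha m\rfloor$, where $\alpha=(3-\sqrt5)/2$. We get
\[
8c_P\ge\alpha^2(2-4\alpha+\alpha^2)=\frac{5\sqrt5-11}{2}. \qedhere
\]
\end{proof}

For the rest of this section fix $a$, $m$, and a good crossing-minimal drawing of $K_{m,m}$ in $P$. Its vertices are $u_1,\dots,u_m$ and $v_1,\dots,v_m$, and we write $ij$ for the edge $u_iv_j$. Let $X$ be the set of ordered pairs $(ij,kl)$ of edges that cross. Then $|X|=2\pcr(K_{m,m})$, and every pair in $X$ has $i\ne k$ and $j\ne l$.

We regard real functions on edges as $m\times m$ matrices, and functions $F(ij,kl)$ on ordered pairs of edges as elements of a tensor product of two matrix spaces. Products of functions are taken pointwise.

\subsection{The intersection identity}

For a matrix $\tau$ with entries $\pm1$, let
\[
Z^\tau:=\Bigl\{g:\ \sum_j g_{ij}=0\text{ for all }i,\quad \sum_i\tau_{ij}g_{ij}=0\text{ for all }j\Bigr\}.
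\]
When all entries of $\tau$ are $1$ we omit the superscript, here and below.

\begin{lemma}\label{lem:top}
There are a matrix $\sigma$ with entries $\pm1$, a function $\varepsilon\colon X\to\{\pm1\}$, and linear orders $\prec_1,\dots,\prec_m$ on $\{1,\dots,m\}$ with the following property. If $F\in Z\otimes Z^\sigma$ vanishes whenever $j=l$, then
\begin{equation}\label{eq:identity}
\sum_{(e,f)\in X}\varepsilon(e,f)F(e,f)+\sum_{i}\ \sum_{l\prec_i j}F(ij,il)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Lift the drawing to the oriented sphere, and let $\iota$ be the antipodal map. Choose lifts $\tilde u_i$ and $\tilde v_j$ of the vertices. For $e=ij$, let $\tilde e$ be the lift of $e$ that starts at $\tilde u_i$, directed away from $\tilde u_i$. Put $\sigma_{ij}=1$ if $\tilde e$ ends at $\tilde v_j$, and $\sigma_{ij}=-1$ if it ends at $\iota\tilde v_j$.

Take a slightly displaced copy of the drawing in $P$, in general position with the original, and mark its edges with primes. Let $I(e,f)$ be the signed intersection number of $\tilde e$ with $\tilde f'-\iota\tilde f'$. For $g\in Z$ and $h\in Z^\sigma$, the chains $\sum_e g_e(\tilde e+\iota\tilde e)$ and $\sum_f h_f(\tilde f'-\iota\tilde f')$ are cycles in the sphere, so their intersection number is zero. Since $\iota$ reverses orientation, this number equals $2\sum_{e,f}g_eh_fI(e,f)$. By linearity, $\sum_{e,f} I(e,f)F(e,f)=0$ for all $F\in Z\otimes Z^\sigma$.

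If $e$ and $f$ have no common endpoint, then $I(e,f)=\pm1$ when they cross, and $I(e,f)=0$ otherwise. This defines $\varepsilon$. If $j\ne l$, then $ij$ meets the copy of $il$ only near $u_i$. There we may assume that the edges leave $u_i$ upwards in a fan, and that the copy of $u_i$ is displaced sideways. Order the fan in the direction of this displacement, and call this order $\prec_i$. Then $ij$ meets the copy of $il$ once if $l\prec_i j$, and not at all otherwise. These intersections all have the same sign, which we can make positive by choosing the side of the displacement. All remaining pairs have $j=l$, and $F$ vanishes on them.
\end{proof}

\subsection{Two algebraic lemmas}

For $0\le c\le m$, let $\Pi_c\subseteq\R^m$ consist of the vectors $(p(1),\dots,p(m))$, where $p$ is a polynomial of degree less than $c$. By Lagrange interpolation, $\Pi_c^\perp$ is obtained from $\Pi_{m-c}$ by multiplying the $i$th coordinate by $1/\prod_{k\ne i}(i-k)$. Hence, if $G$ is one of the spaces $\Pi_c$ or $\Pi_c^\perp$, then
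\begin{equation}\label{eq:zeros}
\text{a nonzero vector of $G$ has fewer than $\dim G$ zero coordinates.}
\end{equation}

Put $E:=\Pi_a$. The next lemma is a variant of the local lemma of~\cite{openai}; see also~\cite{balko}.

\begin{lemma}\label{lem:order}
Let $G$ be $E$ or $E^\perp$, and let $\prec$ be a linear order on $\{1,\dots,m\}$. Suppose that $R\in G\otimes G^\perp$ has zero diagonal, and that
\[
\sum_{l\prec j}R(j,l)Q(j,l)=0\qquad\text{for all }Q\in G^\perp\otimes G .
\]
Then $R=0$.
\end{lemma}

\begin{proof}
We only use~\eqref{eq:zeros} for $G$ and $G^\perp$, so we may assume that $\prec$ is the usual order. Let $b:=\dim G$. Write $R=R_-+R_+$, where $R_-$ is strictly lower triangular and $R_+$ is strictly upper triangular. The hypothesis says that $R_-G\subseteq G$. Since $RG=0$, we have $R_+q=-R_-q$ for all $q\in G$.

For $1\le h\le b$, choose a nonzero $q_h\in G$ that vanishes outside the coordinates $h,\dots,h+m-b$. By~\eqref{eq:zeros} its $h$th coordinate is nonzero, so $q_1,\dots,q_b$ is a basis of $G$. The vector $R_-q_h=-R_+q_h$ lies in $G$. It vanishes in all coordinates $j\le h$ and in all coordinates $j\ge h+m-b$, so it is zero by~\eqref{eq:zeros}. Thus $R_\pm G=0$, that is, the rows of $R_\pm$ lie in $G^\perp$.

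In particular $R_\pm^{\mathsf T}G^\perp\subseteq G^\perp$. So the same argument applies to $R^{\mathsf T}$ and $G^\perp$, and shows that the columns of $R_\pm$ lie in $G$.

For $l\ge b$, column $l$ of $R_-$ has at least $b$ zeros, so it is zero. Then every row of $R_-$ has more than $m-b$ zeros, so it is zero too. Hence $R_-=0$. Reversing the order gives $R_+=0$.
\end{proof}

We now introduce the spaces of functions on edges that we need. Let $W_c:=\Pi_c\otimes E$. For a sign matrix $\tau$ and $d\ge 0$, let $C_d^\tau$ consist of the matrices $g$ whose rows lie in $E^\perp$ and that satisfy
\[
\sum_k\tau_{kl}\,k^h g_{kl}=0\qquad\text{for all $l$ and all $0\le h<d$.}
\]
For $d\le m$ we have $C_d=\Pi_d^\perp\otimes E^\perp$. The space $C_0^\tau=C_0$ does not depend on $\tau$. Directly from the definitions,
\begin{equation}\label{eq:product}
W_c\cdot C_d^\tau\subseteq Z^\tau\qquad\text{whenever }c\le d .
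\end{equation}
Write $\gamma_d:=\dim C_d^\sigma$. Counting equations, we have
\begin{equation}\label{eq:gamma}
\gamma_0=m(m-a)\qquad\text{and}\qquad\gamma_d\ge\gamma_0-dm .
\end{equation}

\begin{lemma}\label{lem:divide}
Let $1\le c\le d+1$, and let $g(x)$ be a polynomial of degree less than $c$ with coefficients in $C_d^\tau$. Suppose that $g_{kl}(k)=0$ for all $k$ and $l$. Then $g'_{kl}(x):=g_{kl}(x)/(x-k)$ defines a polynomial $g'(x)$ of degree less than $c-1$ with coefficients in $C_{d+1}^\tau$.
\end{lemma}

\begin{proof}
Row $k$ is divided by $x-k$ as a whole, so it stays in $E^\perp$. Fix $l$, and put $\mu_h(x):=\sum_k\tau_{kl}k^hg'_{kl}(x)$. The equations defining $C_d^\tau$ say that $x\mu_h=\mu_{h+1}$ for $h<d$. Thus $\mu_d=x^d\mu_0$. But $\mu_d$ has degree at most $c-2<d$. Hence $\mu_0=0$, and so $\mu_0=\dots=\mu_d=0$.
\end{proof}

\subsection{Functions that vanish on the crossings}

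Call a function $F(ij,kl)$ \emph{null} if it vanishes on $X$ and also whenever $j=l$. The \emph{local matrices} of $F$ are $R_i(j,l):=F(ij,il)$, for $1\le i\le m$. If $F$ is null, they have zero diagonal.

\begin{observation}\label{obs:descent}
Let $1\le c\le\min(m,d+1)$. If $F\in W_c\otimes C_d^\tau$ is null and all its local matrices are zero, then $F=(i-k)F'$ for some null $F'\in W_{c-1}\otimes C_{d+1}^\tau$. The same holds with the two tensor factors exchanged.
\end{observation}

\begin{proof}
Regard $F$ as a polynomial of degree less than $c$ in $x=i$, and apply Lemma~\ref{lem:divide} for each $j$. Division is linear, so it preserves membership in $E$ with respect to $j$. The quotient $F'$ vanishes on $X$, because $i\ne k$ there. The polynomial $F(xj,kj)$ has $m\ge c$ roots, so it is identically zero, and so is its quotient. The last assertion follows because $X$ is symmetric.
\end{proof}

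\begin{lemma}\label{lem:first}
The only null element of $W_a\otimes C^\sigma_{a+1}$ is zero.
\end{lemma}

\begin{proof}
We show by induction on $c=0,\dots,a$ that every null $F\in W_c\otimes C_d^\sigma$ is zero, where $d=2a+1-c$. The case $c=0$ is trivial. Let $c\ge1$, so that $c<d\le m$.

Fix $i_0$, and choose a set $T$ of $c+1$ indices containing $i_0$. Take a nonzero $p\in\Pi_c^\perp$ supported on $T$. By~\eqref{eq:zeros}, $p(i_0)\ne0$. Take $p'\in\Pi_d$ that vanishes on $T\setminus\{i_0\}$ but not at $i_0$. For any $Q_0\in E^\perp\otimes E$, the function
\[
Q(ij,kl):=p(i)\,p'(k)\,Q_0(j,l)
\]
belongs to $C_c\otimes W_d$. By~\eqref{eq:product}, we may apply~\eqref{eq:identity} to $FQ$. The first sum is zero, and in the second only $i=i_0$ survives. So $R_{i_0}\in E\otimes E^\perp$ satisfies the hypothesis of Lemma~\ref{lem:order}, and $R_{i_0}=0$.

Since $i_0$ was arbitrary, Observation~\ref{obs:descent} and the induction hypothesis give $F=0$.
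\end{proof}

When the factors are exchanged, the test functions $Q$ involve $\sigma$, and we can no longer always isolate one vertex. The next lemma bounds the loss by the excess of $\gamma_{a+1}$ over the estimate in~\eqref{eq:gamma}. This excess will be recovered from the dimension of the space in Lemma~\ref{lem:first}.

\begin{lemma}\label{lem:second}
The null elements of $C_{a+1}\otimes W_a$ form a space of dimension at most $a^2\bigl(\gamma_{a+1}-\gamma_0+(a+1)m\bigr)$.
\end{lemma}

\begin{proof}
For $0\le d\le a$, let $L_d$ be the space of null elements of $C_c\otimes W_d$, where $c=2a+1-d$. Then $L_0=0$. Let $d\ge1$, so that $d<c\le m$.

To each $F\in L_d$, with local matrices $R_i\in E^\perp\otimes E$, associate the linear functional $\Lambda_F$ on $E\otimes C_0$ given by
\[
\Lambda_F(q\otimes g):=\sum_i\ \sum_{l\prec_i j}R_i(j,l)\,q(j)\,g_{il}.
\]
The rows of $g\in C_0$ can be chosen independently. So if $\Lambda_F=0$, then all $R_i$ vanish by Lemma~\ref{lem:order}. By Observation~\ref{obs:descent}, the kernel of $F\mapsto\Lambda_F$ has dimension at most $\dim L_{d-1}$.

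Now consider the map that sends a polynomial $g(x)$ of degree at most $d$, with coefficients in $C_d^\sigma$, to the matrix $(g_{kl}(k))_{k,l}\in C_0$. Let $Y_d$ be its image. By Lemma~\ref{lem:divide}, its kernel has dimension at most $d\gamma_{d+1}$, and so
\[
\dim Y_d\ge(d+1)\gamma_d-d\gamma_{d+1}.
\]
For such a polynomial $g(x)$ and for $q\in E$, the function $Q(ij,kl):=q(j)\,g_{kl}(i)$ belongs to $W_c\otimes C_d^\sigma$. Applying~\eqref{eq:identity} to $FQ$ shows that $\Lambda_F$ vanishes on $E\otimes Y_d$. Therefore
\[
\dim L_d-\dim L_{d-1}\le a\bigl(\gamma_0-(d+1)\gamma_d+d\gamma_{d+1}\bigr).
\]
Summing over $d=1,\dots,a$ and using~\eqref{eq:gamma}, we obtain
\[
\dim L_a\le a\Bigl(a\gamma_0+a\gamma_{a+1}-2\sum_{d=1}^a\gamma_d\Bigr)\le a^2\bigl(\gamma_{a+1}-\gamma_0+(a+1)m\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:bip}]
Let $S_1$ consist of the functions in $W_a\otimes C_{a+1}^\sigma$ that vanish whenever $i=k$ or $j=l$. Let $S_2$ consist of the functions in $C_{a+1}\otimes W_a$ that vanish whenever $j=l$. These requirements amount to at most $2m^3$ and $m^3$ linear equations, respectively. By Lemmas~\ref{lem:first} and~\ref{lem:second}, the restrictions of these spaces to $X$ satisfy
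\begin{align*}
\dim S_1|_X&\ge a^2\gamma_{a+1}-2m^3,\\
\dim S_2|_X&\ge a^2(m-a-1)(m-a)-m^3-a^2\bigl(\gamma_{a+1}-\gamma_0+(a+1)m\bigr).
\end{align*}

If $F_1\in S_1$ and $F_2\in S_2$, then $F_1F_2\in Z\otimes Z^\sigma$ by~\eqref{eq:product}, and $F_1F_2$ vanishes whenever $i=k$ or $j=l$. So~\eqref{eq:identity} gives $\sum_X\varepsilon F_1F_2=0$. Thus $S_1|_X$ and $S_2|_X$ are orthogonal with respect to a nondegenerate bilinear form on $\R^X$, and their dimensions add up to at most $|X|$. The terms with $\gamma_{a+1}$ cancel, and $\gamma_0=m(m-a)$. We conclude that
\[
|X|\ge a^2\bigl(2m^2-4am+a^2-2m+a\bigr)-3m^3\ge a^2(2m^2-4am+a^2)-4m^3 . \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Where the saving comes from}

Let us compare our drawings with Koman's in the units of Section~\ref{sec:drawings}, where his construction has $\rho=1/2$ and splits the green edges evenly. In his drawings the edges between vertices of the M\"obius band cross one another about $\frac{625}{64}N^4\approx9.77N^4$ times. This is the leading term of Hill's formula for $5N$ vertices. Our red edges cross about $9.44N^4$ times. No drawing in the plane can do this, and our rule indeed uses the twist of the band, since the number of half-periods of the wave is odd.

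The larger part of the saving comes from the term $20\kappa\rho\delta/\pi$ in (D). Near a crest of the wave most red edges pass below a vertex, so it pays to send more green edges upwards from there. After paying the cost $25\rho^2\delta^2$ in (E), the best choice of $\delta$ saves $(2\kappa/\pi)^2N^4\approx1.37N^4$ crossings.

\subsection{The remaining gap}

Our lower bound is about $90\%$ of our upper bound, and we have no evidence that either of them is the true value. In particular, the linear phase $\phi_{xy}$ and the function $\lambda$ were chosen to keep the integrals elementary, and we do not claim that they are optimal. Our upper bound is only about $0.13\%$ above $1/80$, which suggests a concrete next question: is $c_P<1/80$?

\end{document}
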